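\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathrm C}
\newcommand{\D}{\mathrm D}
\newcommand{\K}{\mathrm K}
\newcommand{\V}{\mathrm V}
\newcommand{\Z}{\mathrm Z}
\newcommand{\Cen}{\mathbf C}
\newcommand{\Nor}{\mathbf N}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\renewcommand{\wr}{\mathop{\rm wr}}

\begin{document}

\title{Bounding the order of the vertex-stabiliser in vertex-transitive graphs of arbitrary valency}
\author{Claude}
\date{Autonomous unpublished manuscript}
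\maketitle

\begin{abstract}
Let $\Gamma$ be a connected $d$-valent $G$-vertex-transitive graph. We prove that either $G$ has an abelian normal subgroup which is not semiregular, or a non-abelian simple subnormal subgroup of $G$ fixes a vertex, or $|G_v|\leq|\V\Gamma|^{\kappa(d)+O(1)}$, where $\kappa(d)=\log d!/\log(d+1)$. The exponent is best possible up to the absolute additive constant. It follows that a connected $d$-valent vertex-transitive graph with $n$ vertices and no $4$-cycles has at most $n^{d+O(1)}$ automorphisms. We also show that, when $G$ is a simple group of Lie type, $|G_v|$ is at most exponential in the rank, whatever the field.
\end{abstract}

\section{Introduction}\label{intro}

How many automorphisms can a connected vertex-transitive graph of given valency have? The number can be exponential in the number of vertices. In the standard examples, however, the reason is always the same: the graph has many local symmetries which commute with one another. The purpose of this paper is to show that, in every valency, this is the only way to exceed a polynomial bound, and to determine the degree of the polynomial.

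All graphs are finite and simple, and all groups are finite, apart from ambient linear groups. A graph $\Gamma$ is \emph{$G$-vertex-transitive} (respectively \emph{$G$-arc-transitive}) if $G\leq\Aut(\Gamma)$ is transitive on the vertex-set $\V\Gamma$ (respectively on the arcs). We write $\Gamma(v)$ for the neighbourhood of a vertex $v$ and $G_v$ for its stabiliser. A permutation group is \emph{semiregular} if all its point-stabilisers are trivial.

Tutte~\cite{Tutte} proved that $|G_v|\leq48$ for connected $3$-valent $G$-arc-transitive graphs. In valency $4$, the graphs of Praeger and Xu~\cite{PX} have vertex-stabilisers of exponential order. Every connected $4$-valent $G$-arc-transitive graph for which $G$ has a non-semiregular abelian normal subgroup belongs to their family. Poto\v{c}nik, Spiga and Verret~\cite{PSV} discovered that all other connected $4$-valent $G$-arc-transitive graphs satisfy $|G_v|\leq2^43^6$ or $2|G_v|\log_2(|G_v|/2)\leq|\V\Gamma|$, and deduced a similar result for $3$-valent vertex-transitive graphs. Spiga and Verret~\cite{SV} then treated the local groups $\C_p\times\C_p$ and $\C_p\wr\C_2$. The growth of $|G_v|$ for other local groups is studied in~\cite{PSV2,HPV}, and further examples of exponential growth can be found in~\cite{DW}.

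The argument of~\cite{PSV} depends on a description of the possible stabilisers, which provides a large elementary abelian subgroup of $G_v$. No such description is available for general valency. Our main result needs none, and it makes no assumption on the local action.

\begin{definition}
Let $d\geq2$. We call $(\Gamma,G)$ a \emph{$d$-pair} if $\Gamma$ is a connected $G$-vertex-transitive graph of valency at most $d$. We put
$$\kappa(d)=\frac{\log d!}{\log(d+1)}.$$
\end{definition}

Note that $0<\kappa(d+1)-\kappa(d)<1$ and $\kappa(d)=d-(1+o(1))d/\ln d$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0$ such that, for every $d$-pair $(\Gamma,G)$, one of the following holds:
\begin{description}
\item[$(A)$] $G$ has an abelian normal subgroup which is not semiregular;
\item[$(B)$] some non-abelian simple subnormal subgroup of $G$ fixes a vertex;
\item[$(C)$] $|G_v|\leq|\V\Gamma|^{\kappa(d)+c_0}$.
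\end{description}
Moreover, for each $d\geq6$ there are infinitely many $d$-pairs which satisfy neither~$(A)$ nor~$(B)$ and have $|G_v|>|\V\Gamma|^{\kappa(d)-2}$.
\end{theorem}

For large $d$, part~$(C)$ gives $|G_v|\leq|\V\Gamma|^d$. Polynomial bounds of this shape are known for \emph{primitive} groups with restricted composition factors, by work beginning with Babai, Cameron and P\'alfy~\cite{BCP} (see also~\cite{LS}). Theorem~\ref{thm:main} assumes only transitivity.

Both~$(A)$ and~$(B)$ force $\Gamma$ to contain a $4$-cycle (Lemma~\ref{lem:square}). This gives a statement with no group theoretic hypothesis other than transitivity.

\begin{corollary}\label{cor:square}
A connected $d$-valent vertex-transitive graph with $n$ vertices and no $4$-cycles has at most $n^{\kappa(d)+c_0+1}$ automorphisms.
\end{corollary}

The next consequence has no exceptional cases. It locates all superpolynomial growth inside a normal subgroup of bounded exponent.

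\begin{corollary}\label{cor:exponent}
For every $d$-pair $(\Gamma,G)$, the group $G$ has a normal subgroup of index at most $|\V\Gamma|^{\kappa(d)+c_0+1}$ whose exponent is bounded in terms of $d$ alone.
\end{corollary}

For linear groups, our method bounds $|G_v|$ without reference to $|\V\Gamma|$.

\begin{theorem}\label{thm:linear}
For each $d$ there is a constant $c(d)$ with the following property. Let $(\Gamma,G)$ be a $d$-pair such that $G$ embeds in $\PGL(m,\mathbb F)$ for some field $\mathbb F$. If $\mathbb F$ has characteristic $p>0$, assume that $O_p(G)=1$. Then $|G_v|\leq c(d)^m$.
\end{theorem}

A simple group of Lie type of (untwisted) rank $r$ has a faithful projective representation of degree at most $31r$, so for such a group $|G_v|\leq c(d)^{31r}$. A bound in terms of the valency and the rank underlies the work of Praeger, Pyber, Spiga and Szab\'o~\cite{PPSS}, which uses growth in groups of Lie type. The point of Theorem~\ref{thm:linear} is the exponential dependence on $m$, which cannot be improved (see Section~\ref{ss:sharp}).

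\subsection{Structure of the paper and sketch of the proof of Theorem~\ref{thm:main}}

Section~\ref{sec:exceptions} contains the examples and the results we quote. Suppose that~$(A)$ and~$(B)$ fail. Let $F$ be the Fitting subgroup of $G$, let $E$ be the product of the components of $G$, and let $F^*=FE$. Put
\begin{equation}\label{eq:n}
n_1=|F:F_v|,\qquad n_2=|F^*:F^*_vF|,\qquad n_3=|G:G_vF^*|,
\end{equation}
so that $|\V\Gamma|=n_1n_2n_3$. This notation is used in Sections~\ref{sec:fitting}--\ref{sec:main}.

In Section~\ref{sec:fitting} we prove that $|F_v|\leq n_1^{d/2}$. We also find a normal subgroup $K$ such that $|G_v:K_v|$ is small and $K/F$ acts faithfully on $F^*/F$. In Section~\ref{sec:components} we bound $|K_v:F_v|$ in terms of $n_2$. The three estimates are combined in Section~\ref{sec:main}.

The main obstacle is $F_v$, because restrictions on composition factors say nothing about the order of a $p$-group. We overcome it with Theorem~\ref{thm:key}, an inequality for a subgroup which is close to some of its conjugates. Its proof, in Section~\ref{sec:key}, uses the weighted measure of Chermak and Delgado~\cite{CD}. The new step is to integrate over the weight, which produces a weight at which the fixed points of the optimal subgroup are invariant under the whole group. Corollary~\ref{cor:exponent} and Theorem~\ref{thm:linear} are proved in Section~\ref{sec:remarks}.

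\textbf{Remark:} Theorems~\ref{thm:main} and~\ref{thm:linear} use the Classification of Finite Simple Groups through the results quoted in Section~\ref{ss:prelim} and through Lemma~\ref{lem:simple}. Theorem~\ref{thm:key} and the bound on $|F_v|$ are elementary.

\section{Exceptions and extremal examples in Theorem~\ref{thm:main}}\label{sec:exceptions}

\subsection{The graphs in $(A)$ and $(B)$}

Neither exception can be omitted. The lexicographic product $\C_r[\overline{\K_k}]$ has $kr$ vertices and valency $2k$. It admits the vertex-transitive group $\C_k\wr\D_r$, which satisfies~$(A)$ but not~$(B)$. For $k\geq5$ it also admits $\Alt(k)\wr\D_r$, which satisfies~$(B)$ but not~$(A)$. In both groups the order of the vertex-stabiliser is exponential in $r$.

\begin{lemma}\label{lem:square}
If a $d$-pair $(\Gamma,G)$ satisfies~$(A)$ or~$(B)$, then $\Gamma$ has a $4$-cycle.
\end{lemma}
\begin{proof}
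We first find an edge $\{v,w\}$ and commuting elements $x\in G_v\setminus G_w$ and $y\in G_w\setminus G_v$. If $N$ is a non-semiregular abelian normal subgroup, then by connectivity $N_v\neq N_w$ for some edge $\{v,w\}$. As $|N_v|=|N_w|$, we can choose $x$ and $y$ in $N$.

In case~$(B)$, let $\mathcal T_v$ be the set of non-abelian simple subnormal subgroups fixing $v$. Again $\mathcal T_v\neq\mathcal T_w$ for some edge, and $|\mathcal T_v|=|\mathcal T_w|$. Take $T\in\mathcal T_v\setminus\mathcal T_w$ and $T'\in\mathcal T_w\setminus\mathcal T_v$. Distinct components commute, so we can choose $x\in T$ and $y\in T'$.

The image of $\{v,w\}$ under $xy=yx$ is $\{v^y,w^x\}$. Hence $(v,w,v^y,w^x)$ is a $4$-cycle.
\end{proof}

\subsection{The graphs $\Gamma(k,r)$}\label{ss:sharp}

The following graphs are a variant of the cube-connected cycles. Let $k\geq4$, let $r\geq3$ and let $\Omega$ be a set of size $k+1$. The graph $\Gamma(k,r)$ has vertex-set $\Omega^{\mathbb Z_r}\times\mathbb Z_r$. The vertex $(x,i)$ is adjacent to $(x,i\pm1)$, and to each $(y,i)$ such that $y$ differs from $x$ in coordinate $i$ and nowhere else. This graph is connected of valency $k+2$, and $G=\Sym(\Omega)\wr\C_r$ acts on it vertex-transitively.

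\begin{proposition}\label{prop:sharp}
The pair $(\Gamma(k,r),G)$ satisfies neither~$(A)$ nor~$(B)$. If $n$ is its number of vertices, then $n=r(k+1)^r$ and $|G_v|=(n/r)^{\kappa(k)}$.
\end{proposition}
\begin{proof}
The normal subgroup $\Alt(\Omega)^r$ has trivial centraliser. Hence $G$ has no nontrivial abelian normal subgroup, and its components are the $r$ simple factors, none of which fixes a vertex. Finally, $G_v\cong\Sym(k)^r$ and $k!=(k+1)^{\kappa(k)}$.
\end{proof}

This group embeds in $\PGL(m,\mathbb C)$ with $m=(k+1)r$, so the bound in Theorem~\ref{thm:linear} has to be exponential in $m$.

\subsection{Preliminary results}\label{ss:prelim}

Let $(\Gamma,G)$ be a $d$-pair. We use two standard consequences of connectivity. First, a subgroup of $G$ which can map $v$ to each of its neighbours is vertex-transitive. Second, $G_v$ has a subnormal series whose factors embed in $\Sym(d)$. So every simple section of $G_v$ is a section of $\Sym(d)$, and every prime dividing $|G_v|$ is at most $d$. We write $\pi(d)$ for the number of primes up to $d$, and recall that $\pi(d)=o(d)$. The $p$-part and the $p'$-part of $|X|$ are denoted by $|X|_p$ and $|X|_{p'}$.

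We shall also need the following results.
\begin{description}
\item[(P1)] (P\'alfy~\cite{Palfy}, Wolf~\cite{Wolf}) If $W$ is a finite vector space, then a soluble completely reducible subgroup of $\GL(W)$ has order at most $|W|^{9/4}$. This applies to $r$-subgroups for every prime $r$ other than the characteristic.
\item[(P2)] (Zenkov~\cite{Zenkov}) In every group $X$, the subgroup $O_p(X)$ is an intersection of three Sylow $p$-subgroups. Hence $|X|_p\leq(|X|_{p'})^2$ when $O_p(X)=1$.
\item[(P3)] (Mar\'oti~\cite[Corollary~1.5]{Maroti}) Let $d\geq4$. A permutation group of degree $m$ with no alternating composition factor of degree greater than $d$ has order at most $d!^{(m-1)/(d-1)}$, and hence at most $d^m$.
\item[(P4)] (See the tables in~\cite[Chapter~5]{KL}.) There is an absolute constant $c_1$ such that, if a non-abelian simple group $T$ has a subgroup of index $b>1$, then $|\Out(T)|\leq b^{c_1}$. If $T$ is of Lie type of rank $r$, then also $|T|\leq b^{c_1r}$.
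\item[(P5)] (Thompson, see~\cite[Theorem~5.3.11]{Gor}) A $p$-group $Q$ has a characteristic subgroup of class at most $2$ on which every nontrivial $p'$-automorphism of $Q$ acts nontrivially.
\item[(P6)] (Chermak--Delgado, see~\cite[Theorem~1.41]{Isaacs}) A group with an abelian subgroup of index $b$ has a characteristic abelian subgroup of index at most $b^2$.
\end{description}

\section{The Fitting subgroup of $G$}\label{sec:fitting}

For a subgroup $H$ and a subset $S$ of a group, we put
$$\Delta_S(H)=\prod_{s\in S}|H:H\cap H^s|.$$
Write $\ell(M)=\log_p|M|$ if $M$ is a $p$-group, and $\ell(M)=\dim M$ if $M$ is a finite-dimensional vector space. The next theorem is our main tool. Its proof is postponed to Section~\ref{sec:key}.

\begin{theorem}\label{thm:key}
Let $G$ act by automorphisms on $M$, where $M$ is a $p$-group (or a finite-dimensional vector space). Let $H\leq G$ and $S\subseteq G$ satisfy $G=\langle\Nor_G(H),S\rangle$. If $\Cen_M(H)$ lies in no proper $G$-invariant subgroup (or subspace) of $M$, then
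$$|H:\Cen_H(M)|\leq\Delta_S(H)^{\ell(M)-\ell(\Cen_M(H))}.$$
\end{theorem}

In the rest of this section, $(\Gamma,G)$ is a $d$-pair for which~$(A)$ fails.

\subsection{The stabiliser in $F$}

\begin{theorem}\label{thm:fitting}
Let $p$ be a prime and let $Q=O_p(G)$. Then $|Q_v|\leq|Q:Q_v|^{d/p}$. Consequently, $|F_v|\leq n_1^{d/2}$.
\end{theorem}
\begin{proof}
Write $|Q:Q_v|=p^\nu$. Let $w_1,\ldots,w_k$ represent the orbits of $G_v$ on $\Gamma(v)$. Choose $s_i\in G$ with $v^{s_i}=w_i$, so that $G=\langle G_v,s_1,\ldots,s_k\rangle$. For a normal subgroup $N$ of $G$ contained in $Q$, put
$$\partial(N)=\prod_{i=1}^k|N_v:N_{vw_i}|.$$
The factors are powers of $p$ whose sum is at most $d$. As $a\leq p^{a/p}$ for every power $a$ of $p$, we have $\partial(N)\leq p^{d/p}$. It therefore suffices to prove that
\begin{equation}\label{eq:ind}
|N_v|\leq\partial(N)^\nu .
\end{equation}
We use induction on $|N|$, and may assume that $N_v\neq1$.

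Let $M$ be minimal among the non-semiregular normal subgroups of $G$ contained in $N$. Then $M$ is the normal closure of $M_v$ in $G$. Since $N$ is nilpotent, $[M,N]<M$, and so $[M,N]$ is semiregular. Hence $[M_v,N_v]=1$. Let $L=\Cen_N(M)$. As~$(A)$ fails, $M$ is non-abelian and thus $L<N$.

Consider the action of $G/L$ on $M$ by conjugation. Let $H=N_vL/L$ and let $S$ consist of the images of $s_1,\ldots,s_k$. The group $H$ acts faithfully on $M$, and it is normalised by the image of $G_v$. Its group of fixed points contains $M_v$, so it has index at most $p^\nu$ in $M$ and lies in no proper $G$-invariant subgroup. Moreover,
$$|H:H\cap H^{s_i}|\leq|N_vL:N_{vw_i}L|=\frac{|N_v:N_{vw_i}|}{|L_v:L_{vw_i}|}.$$
Theorem~\ref{thm:key} now gives $|N_v:L_v|=|H|\leq(\partial(N)/\partial(L))^\nu$. By induction $|L_v|\leq\partial(L)^\nu$, and~\eqref{eq:ind} follows.

The last assertion holds because $F_v$ is the direct product of the groups $O_p(G)_v$.
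\end{proof}

\subsection{The action of $G_v$ on $F$}

\begin{proposition}\label{prop:K}
There is a normal subgroup $K$ of $G$ containing $F^*$ such that $K/F$ acts faithfully on $F^*/F$ by conjugation and
$$|G_v:K_v|\leq n_1^{21\pi(d)}n_3^{2\pi(d)}.$$
\end{proposition}
\begin{proof}
Fix a prime $p$. Let $a_p=|O_p(G):O_p(G)_v|$, and let $R$ be a characteristic subgroup of $O_p(G)$ as in~(P5). The group $[R_v,R_v]$ lies in $\Z(R)_v=1$, so $R_v$ is an abelian subgroup of index at most $a_p$ in $R$. By~(P6), $R$ has a characteristic abelian subgroup of index at most $a_p^2$. This subgroup is semiregular, and hence $|R|\leq a_p^3$.

Let $W_p$ be the direct sum of the factors of a $G$-chief series of $R$. It is a completely reducible $\mathbb F_pG$-module of order at most $a_p^3$, on which $F^*$ acts trivially. Let $X_p$ and $H_p$ be the images of $G$ and $G_v$ in $\GL(W_p)$. Then $O_p(X_p)=1$ and $|X_p:H_p|\leq n_3$. By~(P1) and~(P2),
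$$|H_p|_{p'}\leq|W_p|^{9\pi(d)/4},\qquad |H_p|_p\leq|X_p|_p\leq(n_3|H_p|_{p'})^2.$$
Also, $|H_p|_p=1$ for $p>d$. Put $K=\bigcap_p\Cen_G(W_p)$. As $\prod_p|W_p|\leq n_1^3$, we obtain
$$|G_v:K_v|\leq\prod_p|H_p|\leq n_3^{2\pi(d)}\prod_p|W_p|^{27\pi(d)/4}\leq n_1^{21\pi(d)}n_3^{2\pi(d)}.$$

Let $D$ be the kernel of the action of $K$ on $F^*/F\cong E/\Z(E)$. It remains to show that $D=F$, that is, that $D$ is nilpotent. Since $E$ is perfect, $D$ centralises $E$. A $p'$-element of $D$ centralises $W_p$, hence $R$, and hence $O_p(G)$. Thus $D$ induces a $p$-group on $O_p(G)$, for each $p$. It follows that $F$ lies in the hypercentre of $D$ and that $D/\Cen_D(F)$ is nilpotent. But $\Cen_D(F)\leq\Cen_G(F^*)\leq F$, so $D$ is nilpotent.
\end{proof}

\section{The components of $G$}\label{sec:components}

In this section $d$ is larger than a suitable absolute constant $d_0$. We start with a single simple group, which is where $\kappa(d)$ arises.

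\begin{lemma}\label{lem:simple}
Let $T$ be a non-abelian simple group and let $U$ be a subgroup of index $b>1$. If every simple section of $U$ is a section of $\Sym(d)$, then
$$d\,|\Out(T)|\,|U|\leq b^{\kappa(d)+c_1+2}.$$
\end{lemma}
\begin{proof}
By~(P4), $d\,|\Out(T)|\leq b^{c_1+\log_2d}$. Since $\kappa(d)/d\to1$, the lemma holds whenever
\begin{equation}\label{eq:easy}
|U|\leq b^{9d/10}.
\end{equation}
In particular, it holds for the sporadic groups and the Tits group.

\smallskip
\noindent\textsc{Case $T$ of Lie type. }Let $T$ have rank $r$ and be defined over $\mathbb F_q$, of characteristic $p$. If $r\leq d/(2c_1)$, then~(P4) gives~\eqref{eq:easy}. Otherwise $T$ is classical, with natural module of dimension $m>d/(2c_1)$ over $\mathbb F_q$ or $\mathbb F_{q^2}$. By the order formulae, $|T|\geq q^{m^2/4}$ and $|T|_p\leq|T|^{1/2}$. By~(P1), the Sylow subgroups of $T$ for primes other than $p$ have order at most $q^{9m/2}$. Hence
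$$|U|\leq|T|^{1/2}q^{9m\pi(d)/2}\leq|T|^{1/2+18\pi(d)/m}\leq|T|^{3/4},$$
because $\pi(d)=o(d)$. Thus $|U|\leq b^3$, and~\eqref{eq:easy} holds.

\smallskip
\noindent\textsc{Case $T=\Alt(m)$ with $m\leq d+1$. }Here $b\geq m$, so $|U|\leq(m-1)!\leq b^{\kappa(m-1)}$. If $m\leq\sqrt d$, this gives~\eqref{eq:easy}. Otherwise $d\leq b^2$, and the lemma follows from~(P4) and $\kappa(m-1)\leq\kappa(d)$.

\smallskip
\noindent\textsc{Case $T=\Alt(m)$ with $d+2\leq m\leq3d/2$. }By hypothesis $U\not\cong\Alt(m-1)$. Hence $b\geq m(m-1)/2$ by~\cite[Theorem~5.2A]{DM}. So $|U|\leq m^m\leq b^{(3/4+o(1))d}$, and~\eqref{eq:easy} holds.

\smallskip
\noindent\textsc{Case $T=\Alt(m)$ with $m>3d/2$. }Since $d!^{1/(d-1)}\leq d/2$, it follows from~(P3) that $|U|\leq d!\,(d/2)^{m-d}$. On the other hand, $|T|\geq d!\,d^{m-d}/2$. Therefore $b\geq2^{m-d-1}\geq2^{m/4}$ and $|U|\leq d^m\leq b^{4\log_2d}$. Again~\eqref{eq:easy} holds.
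\end{proof}

\begin{theorem}\label{thm:components}
Let $(\Gamma,G)$ be a $d$-pair for which~$(A)$ and~$(B)$ fail, and let $K$ be as in Proposition~\ref{prop:K}. Then $|K_v:F_v|\leq n_2^{\kappa(d)+c_1+2}$.
\end{theorem}
\begin{proof}
Write $F^*/F=T_1\times\cdots\times T_k$ with each $T_i$ non-abelian simple. Let $U=F^*_vF/F$, a subgroup of index $n_2$. The group $K_vF/F$ acts faithfully on $F^*/F$ and meets it in $U$. By~(P3), it induces a group of order at most $d^k$ on the set of simple factors. Hence
\begin{equation}\label{eq:Kv}
|K_v:F_v|\leq|U|\prod_{i=1}^kd\,|\Out(T_i)|.
\end{equation}

We claim that $U$ contains no $T_i$. Suppose that $T_i\leq U$, and let $L$ be the component with $LF/F=T_i$. The group $X=G_v\cap LF$ satisfies $XF=LF$. As $LF/L$ is nilpotent, the last term of the derived series of $X$ lies in $L$. It maps onto $L/\Z(L)$, so it equals $L$. Thus $L\leq G_v$. Since $\Z(L)\leq\Z(E)$ and $\Z(E)$ is semiregular, $L$ is simple. This gives~$(B)$, a contradiction.

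Let $U_i$ be the projection of $U$ to $T_i$, let $J=\{i: U_i=T_i\}$ and let $T_J=\prod_{i\in J}T_i$. The projection of $U$ to $T_J$ is a subdirect product of non-abelian simple groups. It is therefore a direct product of full diagonal subgroups with disjoint supports. Its normal subgroup $U\cap T_J$ is the product of some of these, and by the claim each one that occurs has support of size at least $2$. So $|U\cap T_J|\leq|T_J|^{1/2}$.

Put $u_i=|T_i|^{1/2}$ for $i\in J$, put $u_i=|U_i|$ for $i\notin J$, and let $b_i=|T_i|/u_i$. We have shown that $|U|\leq\prod_iu_i$, and hence $\prod_ib_i\leq n_2$. For every $i$,
$$d\,|\Out(T_i)|\,u_i\leq b_i^{\kappa(d)+c_1+2}.$$
Indeed, for $i\notin J$ this is Lemma~\ref{lem:simple}. For $i\in J$ the left side is at most $b_i^{\log_2d+2c_1+1}$, by~(P4) applied to the trivial subgroup. Now multiply over $i$ and use~\eqref{eq:Kv}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

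Let $(\Gamma,G)$ be a $d$-pair for which~$(A)$ and~$(B)$ fail. Suppose first that $d\geq d_0$, where $d_0$ is enlarged if necessary so that $d/2+21\pi(d)\leq\kappa(d)$ for all such $d$. By Theorem~\ref{thm:fitting}, Proposition~\ref{prop:K} and Theorem~\ref{thm:components},
\begin{align*}
|G_v|=|F_v|\,|K_v:F_v|\,|G_v:K_v|
&\leq n_1^{d/2+21\pi(d)}\,n_2^{\kappa(d)+c_1+2}\,n_3^{2\pi(d)}\\
&\leq|\V\Gamma|^{\kappa(d)+c_1+2}.
\end{align*}
If $d<d_0$, then $(\Gamma,G)$ is also a $d_0$-pair. Hence~$(C)$ holds for all $d$ with $c_0=\kappa(d_0)+c_1+2$.

For the last assertion, take $\Gamma(d-2,r)$ with $r$ large. By Proposition~\ref{prop:sharp}, $\log|G_v|/\log|\V\Gamma|$ tends to $\kappa(d-2)$, which exceeds $\kappa(d)-2$.\qed

\medskip
Corollary~\ref{cor:square} follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:square}.

\section{Proof of Theorem~\ref{thm:key}}\label{sec:key}

Let $f$ be a real function on the subgroups of a group $G$. We call $f$ \emph{admissible} if it is order-reversing and
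\begin{equation}\label{eq:super}
f(A)+f(B)\leq f(A\cap B)+f(\langle A,B\rangle)\qquad\text{for all }A,B\leq G.
\end{equation}
For $M$ as in Theorem~\ref{thm:key}, the function $Y\mapsto\ell(\Cen_M(Y))$ is admissible, because
$$\Cen_M(\langle A,B\rangle)=\Cen_M(A)\cap\Cen_M(B),\qquad\Cen_M(A\cap B)\supseteq\Cen_M(A)\Cen_M(B).$$
For the same reason, $Y\mapsto\log|\Cen_L(Y)|$ is admissible for every subgroup $L$ of $G$.

Given an admissible $f$, a number $t\geq0$ and $H\leq G$, put
$$\mu_t(Y)=\log|Y|+tf(Y),\qquad\varphi_H(t)=\max_{Y\leq H}\mu_t(Y).$$
The function $Y\mapsto\log|Y|$ satisfies~\eqref{eq:super}, and hence so does $\mu_t$. As in~\cite{CD}, it follows that the subgroups of $H$ attaining the maximum are closed under joins. Let $H(t)$ be the largest of them. Part~$(ii)$ below is a standard monotonicity property in lattice optimisation (compare~\cite{Topkis}).

\begin{lemma}\label{lem:integral}
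Let $f$ be admissible and let $D\leq H\leq G$.
\begin{description}
\item[$(i)$] For all but finitely many $t$, the group $H(t)$ is the only subgroup of $H$ attaining the maximum, and $\varphi_H'(t)=f(H(t))$.
\item[$(ii)$] $D(t)\leq H(t)$ for all $t$.
\item[$(iii)$] The function $f(D(t))-f(H(t))$ is non-negative, and
$$\int_0^\infty\bigl(f(D(t))-f(H(t))\bigr)\,dt\leq\log|H:D|.$$
\end{description}
\end{lemma}
\begin{proof}
The function $\varphi_H$ is the maximum of finitely many affine functions, so it is continuous and piecewise linear. Suppose that it is differentiable at some $t>0$. Then every subgroup $Y$ attaining the maximum has $f(Y)=\varphi_H'(t)$. All these subgroups therefore have the same order, so they equal $H(t)$. This proves~$(i)$.

Let $A=D(t)$ and $B=H(t)$. Since $A\cap B\leq D$, we have $\mu_t(A\cap B)\leq\mu_t(A)$. By~\eqref{eq:super} for $\mu_t$, we get $\mu_t(\langle A,B\rangle)\geq\mu_t(B)$, and so $A\leq B$. This proves~$(ii)$ and the first part of~$(iii)$.

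Finally, $\varphi_H-\varphi_D$ is non-negative and takes the value $\log|H:D|$ at $0$. By~$(i)$, for every $\tau>0$,
$$\int_0^\tau\bigl(f(D(t))-f(H(t))\bigr)\,dt=\log|H:D|-\bigl(\varphi_H(\tau)-\varphi_D(\tau)\bigr)\leq\log|H:D|.$$
This proves~$(iii)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Take $f(Y)=\ell(\Cen_M(Y))$. This function is integer-valued. It is also invariant under conjugation, so $H^g(t)=H(t)^g$ for all $g\in G$. For $s\in S$, put $D_s=H\cap H^s$. By Lemma~\ref{lem:integral},
$$\sum_{s\in S}\bigl(f(D_s(t))-f(H(t))\bigr)$$
is a non-negative integer for each $t$, and its integral over $[0,\infty)$ is at most $\log\Delta_S(H)$. Given $\varepsilon>0$, it must therefore vanish at some $t\leq\log\Delta_S(H)+\varepsilon$.

Fix such a $t$, and let $X=\Cen_M(H(t))$. For $s\in S$ we have $X\leq\Cen_M(D_s(t))$, and equality holds by the choice of $t$. Lemma~\ref{lem:integral}$(ii)$ also gives $D_s(t)\leq H^s(t)$. Hence
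$$X^s=\Cen_M(H^s(t))\leq\Cen_M(D_s(t))=X.$$
Moreover, $\Nor_G(H)$ normalises $H(t)$ and so leaves $X$ invariant. Thus $X$ is $G$-invariant. As it contains $\Cen_M(H)$, we conclude that $X=M$, that is, $H(t)\leq\Cen_H(M)$. The inequality $\mu_t(H)\leq\mu_t(H(t))$ now yields
$$\log|H:\Cen_H(M)|\leq t\,\bigl(\ell(M)-\ell(\Cen_M(H))\bigr).$$
Letting $\varepsilon$ tend to $0$ completes the proof.
\end{proof}

\section{Applications and additional remarks}\label{sec:remarks}

\subsection{Normal subgroups of bounded exponent}

For a normal subgroup $N$ of $G$, the quotient graph $\Gamma/N$ has the $N$-orbits as its vertices. Two distinct orbits are adjacent when some edge of $\Gamma$ joins them.

\begin{lemma}\label{lem:kernel}
Let $(\Gamma,G)$ be a $d$-pair satisfying~$(A)$ or~$(B)$, and let $e=d!$. Then $G$ has a non-semiregular normal subgroup $N$ such that the kernel $K$ of the action of $G$ on $\V(\Gamma/N)$ has exponent dividing $e^3\cdot e!$.
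\end{lemma}
\begin{proof}
In case~$(A)$, let $N$ be minimal among the non-semiregular abelian normal subgroups. Then $N$ is an elementary abelian $p$-group with $p\leq d$. Otherwise, let $N$ be the normal closure of a simple group $T$ as in~$(B)$. In both cases the exponent of $N$ divides $e$, and $K=K_uN$ for every vertex $u$.

Suppose that $x\in K$ centralises $N$. For each vertex $u$ there is $z\in N$ with $xz\in K_u$, and so $x^e=(xz)^e$ fixes $u$. Hence the exponent of $\Cen_K(N)$ divides $e$.

Let $K_0$ be the intersection of the groups $K_{uw}N$ over all arcs $(u,w)$. It is normal in $G$. The $e$th power of an element of $K_u$ fixes $\Gamma(u)$ pointwise, so the exponent of $K/K_0$ divides $e$. It remains to show that $x^{e\cdot e!}$ centralises $N$ for all $x\in K_0$.

Suppose that $N$ is abelian. Then $K_0$ normalises every $N_u$. Let $K_1$ be the subgroup of $K_0$ acting trivially on $N_u/N_{uw}$ for all arcs $(u,w)$. It is normal in $G$. These sections have order at most $d$, so the exponent of $K_0/K_1$ divides $e$. List the vertices as $v_1,v_2,\ldots$ in such a way that each one after the first is adjacent to an earlier one, and let $N_i$ be the pointwise stabiliser in $N$ of the first $i$ of them. Then $[N_i,K_1]\leq N_{i+1}$, so $K_1$ centralises the last nontrivial $N_i$. Thus $\Cen_N(K_1)$ is not semiregular, and it equals $N$ by minimality.

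Suppose now that $N$ is the direct product of the conjugates of $T$. For an arc $(u,w)$, let $\mathcal T(u,w)$ be the set of those conjugates which fix $u$ but not $w$. Their product acts faithfully on $\Gamma(u)$, and no prime divides $d!$ more than $d$ times, so $|\mathcal T(u,w)|\leq d$. Each of these sets is $K_0$-invariant, and by connectivity every conjugate of $T$ belongs to one of them. Hence, for $x\in K_0$, the element $x^e$ normalises every conjugate of $T$. As $|T|\leq e$, the element $x^{e\cdot e!}$ centralises $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exponent}]
If~$(A)$ or~$(B)$ holds, replace $(\Gamma,G)$ by the $d$-pair $(\Gamma/N,G/K)$ given by Lemma~\ref{lem:kernel}. The valency drops, because $N_v$ moves some neighbour of $v$. After at most $d$ such steps we reach a pair satisfying neither~$(A)$ nor~$(B)$. By Theorem~\ref{thm:main}, its group has order at most $|\V\Gamma|^{\kappa(d)+c_0+1}$. The kernel of the map from $G$ onto this group has exponent dividing $(e^3\cdot e!)^d$.
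\end{proof}

\subsection{Linear groups}

Theorem~\ref{thm:key} will bound $O_p(G_v)$ in the defining characteristic. For the other primes we need a version of~(P6) which keeps control of $\Delta_S$.

\begin{lemma}\label{lem:abelian}
Let $A\leq P\leq G$ with $A$ abelian, and let $S\subseteq G$. Then $P$ has an abelian subgroup $Y$ with $|P:Y|\leq|P:A|^3$ and $\Delta_S(Y)\leq\Delta_S(P)^7$.
\end{lemma}
\begin{proof}
Given $H,L\leq G$ and $t>0$, consider the pairs $(Y,X)$ with $Y\leq H$, $X\leq L$ and $[Y,X]=1$. Call such a pair \emph{optimal for $(H,L)$} if it maximises $\log|Y|+t\log|X|$. In that case $X=\Cen_L(Y)$, and $Y$ maximises $\mu_t$ on the subgroups of $H$ for $f=\log|\Cen_L(\cdot)|$. Symmetrically, $Y=\Cen_H(X)$, and $X$ maximises $\mu_{1/t}$ on the subgroups of $L$ for $f=\log|\Cen_H(\cdot)|$. By Lemma~\ref{lem:integral}$(i)$, we may discard finitely many values of $t$ and assume that all optimal pairs are unique. We omit $t$ from the notation.

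Let $(Y,X)$ be optimal for $(P,P)$. Fix $s\in S$, and put $D=P\cap P^s$ and $\delta=\log|P:D|=\log|P^s:D|$. Let $(Y_1,X_1)$, $(Y_2,X_2)$ and $(Y_3,X_3)$ be optimal for $(D,P)$, $(D,D)$ and $(D,P^s)$, respectively. Lemma~\ref{lem:integral}$(ii)$ gives $Y_1\leq Y$, $Y_3\leq Y^s$ and $X_2\leq X_1\cap X_3$. The last inclusion shows that $Y_1,Y_3\leq Y_2$. Hence
\begin{equation}\label{eq:flux}
|Y:Y\cap Y^s|\leq|Y:Y_1\cap Y_3|\leq|Y:Y_1|\,|Y_2:Y_3|.
\end{equation}
By Lemma~\ref{lem:integral}$(iii)$, used with the parameters $t$ and $1/t$ respectively,
$$\int_0^\infty\log|X_1:X|\,dt\leq\delta,\qquad\int_0^\infty\log|Y_2:Y_3|\,\frac{dt}{t^2}\leq\delta.$$
Comparing $(Y_1,X_1)$ with $(Y\cap D,X)$ gives $\log|Y:Y_1|\leq\delta+t\log|X_1:X|$. Together with~\eqref{eq:flux}, this shows that
$$\int_1^2\log|Y:Y\cap Y^s|\,dt\leq3\delta+4\delta=7\delta.$$
Summing over $s$, we find $t\in(1,2)$ with $\Delta_S(Y)\leq\Delta_S(P)^7$.

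For this $t$, the value of the commuting pair $(Y\cap X,XY)$ exceeds that of $(Y,X)$ by $(t-1)\log|Y:Y\cap X|$. So $Y\leq X$, and $Y$ is abelian. Finally, comparison with $(A,A)$ gives $(1+t)\log|A|\leq\log|Y|+t\log|P|$, whence $|P:Y|\leq|P:A|^{1+t}\leq|P:A|^3$.
\end{proof}

\begin{lemma}\label{lem:exp}
Let $r$ be a prime, let $Y$ be an abelian $r$-subgroup of $G$ and let $S\subseteq G$. If no nontrivial subgroup of $Y$ is normalised by $S$, then $Y$ has exponent at most $\Delta_S(Y)$.
\end{lemma}
\begin{proof}
For an abelian $r$-group $B$, let $W_j(B)$ be the group of $r^j$th powers in $B$ which have order dividing $r$. Then $|B|=\prod_{j\geq0}|W_j(B)|$. Let $Y$ have exponent $r^k$, and let $0\leq j<k$. As $W_j(Y)\neq1$, some $s\in S$ does not normalise it. For this $s$,
$$W_j(Y\cap Y^s)\leq W_j(Y)\cap W_j(Y)^s<W_j(Y).$$
So each such $j$ contributes a factor of at least $r$ to $\Delta_S(Y)$.
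\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We may assume that $\mathbb F$ is algebraically closed. Let $p\geq0$ be its characteristic, and let $\tilde G$ be the preimage of $G$ in $\SL(m,\mathbb F)$. It is a finite central extension of $G$ whose kernel has order invertible in $\mathbb F$.

Let $P$ be a Sylow $r$-subgroup of $G_v$, with $r\neq p$. Its preimage in $\tilde G$ is nilpotent, of order invertible in $\mathbb F$, and so it is monomial in a suitable basis. The image in $P$ of the diagonal subgroup is an abelian subgroup $A$ generated by $m$ elements, and $|P:A|\leq|\Sym(m)|_r\leq2^m$.

For each $w\in\Gamma(v)$, use Sylow's theorem to choose $s\in G$ with $v^s=w$ and $P\cap G_w\leq P^s$. Let $S$ be the set of chosen elements. Then $\Delta_S(P)\leq d^d$. Since $\langle S\rangle$ is vertex-transitive, it normalises no nontrivial subgroup of $G_v$. By Lemmas~\ref{lem:abelian} and~\ref{lem:exp}, $P$ has an abelian subgroup $Y$ of index at most $8^m$ and exponent at most $d^{7d}$. The group $Y\cap A$ is generated by $m$ elements, so
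$$|P|\leq16^m|Y\cap A|\leq(16d^{7d})^m.$$
At most $d$ primes divide $|G_v|$. This proves the theorem if $p=0$, and otherwise it gives $|G_v|_{p'}\leq(16d^{7d})^{dm}$.

Let $p>0$ and $R=O_p(G_v)$. By~(P2), $|G_v:R|\leq(|G_v|_{p'})^3$, so it remains to bound $|R|$. Let $S$ now consist of one element mapping $v$ to each of its neighbours. Take $s\in S$, put $w=v^s$, and let $B$ be the kernel of the action of $G_w$ on $\Gamma(w)$. As $B\leq G_v$, we have $R\cap B\leq O_p(B)\leq O_p(G_w)=R^s$. Also $|R:R\cap B|\leq d\cdot(d-1)!$. Hence $\Delta_S(R)\leq d!^{\,d}$.

The preimage of any $p$-subgroup of $G$ in $\tilde G$ has a unique Sylow $p$-subgroup. Let $\tilde R\cong R$ be the one corresponding to $R$. It is normalised by the preimage of $G_v$, and $\Delta_{\tilde S}(\tilde R)=\Delta_S(R)$ for any lift $\tilde S$ of $S$. Let $M$ be the direct sum of the composition factors of $\mathbb F^m$ as a $\tilde G$-module. It is faithful because $O_p(\tilde G)=1$. Each irreducible summand contains a nonzero vector fixed by $\tilde R$, so $\Cen_M(\tilde R)$ generates $M$ as a module. Theorem~\ref{thm:key} gives $|R|\leq d!^{\,dm}$.
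\end{proof}

\subsection{What remains open}

For $3$-valent vertex-transitive and $4$-valent arc-transitive graphs, the results of~\cite{PSV} are sharper than Theorem~\ref{thm:main}: they give the exact bound and list the exceptional graphs. In general we describe the exceptions only through their groups, and we determine the exponent only up to an absolute constant. We also do not know whether the exponent of the group $G_v$ is always bounded in terms of $d$. Corollary~\ref{cor:exponent} shows that this holds for a normal subgroup of $G_v$ of polynomial index.

\begin{thebibliography}{99}
\bibitem{BCP} L.~Babai, P.~J.~Cameron, P.~P.~P\'alfy, On the orders of primitive groups with restricted nonabelian composition factors, \emph{J. Algebra} \textbf{79} (1982), 161--168.
\bibitem{CD} A.~Chermak, A.~Delgado, A measuring argument for finite groups, \emph{Proc. Amer. Math. Soc.} \textbf{107} (1989), 907--914.
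\bibitem{DW} Z.~Ding, C.~X.~Wu, Generalizing Praeger--Xu graphs, arXiv:2610.35623.
\bibitem{DM} J.~D.~Dixon, B.~Mortimer, \emph{Permutation Groups}, Springer, 1996.
\bibitem{Gor} D.~Gorenstein, \emph{Finite Groups}, Harper \& Row, 1968.
\bibitem{HPV} A.~Hujdurovi\'c, P.~Poto\v{c}nik, G.~Verret, Three local actions in $6$-valent arc-transitive graphs, \emph{J. Graph Theory} \textbf{99} (2022), 207--216.
\bibitem{Isaacs} I.~M.~Isaacs, \emph{Finite Group Theory}, American Mathematical Society, 2008.
\bibitem{KL} P.~Kleidman, M.~Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.
\bibitem{LS} M.~W.~Liebeck, A.~Shalev, Simple groups, permutation groups, and probability, \emph{J. Amer. Math. Soc.} \textbf{12} (1999), 497--520.
\bibitem{Maroti} A.~Mar\'oti, On the orders of primitive groups, \emph{J. Algebra} \textbf{258} (2002), 631--640.
\bibitem{Palfy} P.~P.~P\'alfy, A polynomial bound for the orders of primitive solvable groups, \emph{J. Algebra} \textbf{77} (1982), 127--137.
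\bibitem{PSV} P.~Poto\v{c}nik, P.~Spiga, G.~Verret, Bounding the order of the vertex-stabiliser in $3$-valent vertex-transitive and $4$-valent arc-transitive graphs, \emph{J. Combin. Theory Ser. B} \textbf{111} (2015), 148--180; arXiv:1010.2546.
\bibitem{PSV2} P.~Poto\v{c}nik, P.~Spiga, G.~Verret, On the order of arc-stabilisers in arc-transitive graphs with prescribed local group, \emph{Trans. Amer. Math. Soc.} \textbf{366} (2014), 3729--3745.
\bibitem{PPSS} C.~E.~Praeger, L.~Pyber, P.~Spiga, E.~Szab\'o, Graphs with automorphism groups admitting composition factors of bounded rank, \emph{Proc. Amer. Math. Soc.} \textbf{140} (2012), 2307--2318.
\bibitem{PX} C.~E.~Praeger, M.~Y.~Xu, A characterization of a class of symmetric graphs of twice prime valency, \emph{European J. Combin.} \textbf{10} (1989), 91--102.
\bibitem{SV} P.~Spiga, G.~Verret, On the order of vertex-stabilisers in vertex-transitive graphs with local group $C_p\times C_p$ or $C_p\wr C_2$, \emph{J. Algebra} \textbf{448} (2016), 174--209.
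\bibitem{Topkis} D.~M.~Topkis, Minimizing a submodular function on a lattice, \emph{Oper. Res.} \textbf{26} (1978), 305--321.
\bibitem{Tutte} W.~T.~Tutte, A family of cubical graphs, \emph{Proc. Cambridge Philos. Soc.} \textbf{43} (1947), 459--474.
\bibitem{Wolf} T.~R.~Wolf, Solvable and nilpotent subgroups of $\GL(n,q^m)$, \emph{Canad. J. Math.} \textbf{34} (1982), 1097--1111.
\bibitem{Zenkov} V.~I.~Zenkov, Intersections of nilpotent subgroups in finite groups, \emph{Fundam. Prikl. Mat.} \textbf{2} (1996), 1--92.
\end{thebibliography}

\end{document}
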